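\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lambda_*}
\newcommand{\um}{\underline{u}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Biased tug-of-war without compactness]{Biased tug-of-war without compactness:\\ a criterion for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the domains $U\subsetneq\R^n$ in which the biased infinity Laplacian equation $\Delta_\infty u+\beta|\nabla u|=0$ has a unique bounded solution for every $\beta\neq0$ and all bounded uniformly continuous boundary data. Let $\ls$ be the infimum of those $\lambda>0$ for which some $1$-Lipschitz path $\gamma$ satisfies $\int_0^\infty e^{-\lambda\,\mathrm{dist}(\gamma(t),\p U)}dt<\infty$. The criterion is $\ls=\infty$. The same criterion holds in every length space, and it is also necessary and sufficient for the biased tug-of-war games to have values. This extends a theorem of Peres, Pete and Somersille on compact spaces to its full range of validity.

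For fixed $\beta>\ls$, uniqueness fails for all boundary data. For $0<\beta<\ls$ and data in $[0,1]$, every solution lies between the smallest solution $\um$ and $\um^{(\ls-\beta)/(\ls+\beta)}$, and examples on trees show that this bound is sharp. For Lipschitz data, the values for the favored player converge to $\um$ at the optimal rate, linear in the step size.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

The {\bf biased infinity Laplacian equation}
\begin{equation}\label{e.pde}
\Delta_\infty u+\beta|\nabla u|=0,\qquad \Delta_\infty u:=|\nabla u|^{-2}\sum_{i,j}u_{x_i}u_{x_ix_j}u_{x_j},
\end{equation}
describes the small-step limit of tug-of-war played with a slightly unfair coin. For $\beta=0$ it is Aronsson's equation for absolutely minimizing Lipschitz extensions \cite{A}, whose solutions in bounded domains are unique by a theorem of Jensen \cite{J}. In that case the geometry plays no role: Peres, Schramm, Sheffield and Wilson \cite{PSSW} proved existence and uniqueness for bounded Lipschitz data on every length space. For $\beta>0$ the geometry matters, since all the functions $A(1-e^{-\beta x})$, $A\ge0$, are bounded solutions on the half-line that vanish at $0$.

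Peres, Pete and Somersille \cite{PPS} proved existence, uniqueness and convergence of the game values for every $\beta$, for Lipschitz data on a space that is compact in the path metric. They asked in what generality uniqueness holds. In bounded Euclidean domains there are also PDE proofs, by Barles and Busca \cite{BB} and by Armstrong, Smart and Somersille \cite{ASS}. More recently, Chu \cite{Chu} constructed a solution on an arbitrary length space as the limit of the values for the favored player, and identified it in $\R^n$ as the smallest viscosity solution. (The preprint \cite{Chu} also asserts uniqueness under a stronger comparison property. We show in Section~\ref{s.open} that this can fail.) In the present paper we give a necessary and sufficient condition for uniqueness.
\medskip

Throughout, $X$ is a length space, $Y\subset X$ is closed and nonempty, $F:Y\to\R$ is bounded and uniformly continuous, and $\delta(x):=d(x,Y)$. Balls are open. In {\bf $\eps$-tug-of-war with odds $\rho$}, player I wins each coin toss with probability $p=\rho/(1+\rho)$ and player II with probability $q=1-p$. The winner moves a token by a distance less than $\eps$. When the token reaches a point $y\in Y$, the game stops and I receives $F(y)$ from II. Let $u_I^\eps$ be the sup-inf of the expected payoff, where strategies that fail to stop the game almost surely count as $-\infty$. Let $u_{II}^\eps$ be the inf-sup, where they count as $+\infty$. The game {\bf has a value} if $u_I^\eps=u_{II}^\eps$. Unless we say otherwise, the odds are $\rho=e^{\beta\eps}$. We also consider general odds with
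\begin{equation}\label{e.odds}
\rho(\eps)=1+\beta\eps+o(\eps).
\end{equation}
For a domain $U\subsetneq\R^n$, the space $X$ consists of the points of $\overline U$ at finite distance from $U$ in the path metric of $\overline U$, and $Y=X\cap\p U$.

\begin{definition}
A $1$-Lipschitz path $\gamma:[0,\infty)\to X$ is a {\bf $\lambda$-escape path} if
$$\int_0^\infty e^{-\lambda\delta(\gamma(t))}\,dt<\infty .$$
The {\bf escape exponent} $\ls\in[0,\infty]$ is the infimum of the $\lambda>0$ for which such a path exists, with $\inf\emptyset=\infty$.
\end{definition}

Heuristically, if player I drags the token along $\gamma$, then player II gets a run of luck long enough to reach $Y$ at rate about $e^{-\beta\delta}$. Our main result is the following.

\begin{theorem}\label{t.main}
For a domain $U\subsetneq\R^n$ the following are equivalent.
\begin{enumerate}
\item[(a)] For every $\beta\neq0$ and every bounded uniformly continuous $F$ on $\p U$, exactly one bounded $u\in C(\overline U)$ extends $F$ and is a viscosity solution of \eqref{e.pde} in $U$.
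\item[(b)] $\ls=\infty$.
\end{enumerate}
In this case, for any odds satisfying \eqref{e.odds}, the games have values for small $\eps$, and these converge to $u$ locally uniformly.
\end{theorem}

Condition (b) holds whenever $\delta$ is bounded, as in a bounded domain or a slab, and more generally whenever $\delta(x)=o(\log|x|)$ as $|x|\to\infty$. The horn $\{(x_1,x'):x_1>1,\ |x'|<c\log x_1\}$ has $\ls=1/c$, and a sector has $\ls=0$.

In a length space, the equation is replaced by a comparison property from \cite{PPS}.

\begin{definition}
Let $\beta>0$. A {\bf positive cone} and a {\bf negative cone} centered at $z$ are functions of the respective forms
$$B+A\big(1-e^{-\beta d(\cdot,z)}\big),\qquad B-A\big(e^{\beta d(\cdot,z)}-1\big),\qquad A\ge0,\ B\in\R.$$
A function $u$ satisfies {\bf CECA} (comparison with exponential cones from above) if, for every bounded open $V$ at positive distance from $Y$ and every positive cone $\varphi$ centered at a point $z\in X$, the inequality $u\le\varphi$ on $\p(V\setminus\{z\})$ implies $u\le\varphi$ on $V\setminus\{z\}$. The property {\bf CECB} is the same with negative cones and reversed inequalities. A {\bf $\beta$-solution} is a bounded uniformly continuous extension of $F$ to $X$ with both properties. For $\beta<0$, we call $u$ a $\beta$-solution if $-u$ is a $|\beta|$-solution for $-F$.
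\end{definition}

As in \cite{Chu}, we omit comparison with negative cones from above and with positive cones from below. Even constants violate these when $X=[0,1]$ and $Y=\{0\}$.

\begin{theorem}\label{t.general}
For any length space $X$ and closed nonempty $Y\subset X$, the following are equivalent.
\begin{enumerate}
\item[(a)] For all $\beta\ne0$ and all $F$, there is exactly one $\beta$-solution.
\item[(b)] For all $\beta\neq0$, the only $\beta$-solution with $F\equiv0$ is $0$.
\item[(c)] For all $\beta\neq0$, all $F$ and all $\eps>0$, the game has a value.
\item[(d)] $\ls=\infty$.
\end{enumerate}
In this case the values converge uniformly to the solution as $\eps\to0$. If $\delta$ is bounded, the same is true for any odds satisfying \eqref{e.odds}.
\end{theorem}

Compact spaces have bounded $\delta$, so this contains the existence, uniqueness and convergence theorem of \cite{PPS}, without its smoothness and convexity assumptions on the odds. Behind Theorem~\ref{t.general} is a statement about a fixed bias.

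\begin{theorem}\label{t.fixed}
Let $\beta>0$.
\begin{enumerate}
\item[(i)] There is a smallest $\beta$-solution $\um$, and $u_I^\eps\to\um$ uniformly. If $F$ is $L$-Lipschitz, then for every $\eps>0$,
$$\|u_I^\eps-\um\|_\infty\le10\,(L+\beta\osc F)\,\eps .$$
The order $\eps$ is optimal.
\item[(ii)] If $\beta<\ls$ and $0\le F\le1$, then every $\beta$-solution $u$ satisfies
\begin{equation}\label{e.alpha}
\um\le u\le\um^{\,\alpha},\qquad \alpha:=\frac{\ls-\beta}{\ls+\beta}\quad(\alpha:=1\text{ if }\ls=\infty).
\end{equation}
\item[(iii)] If there is a $\beta$-escape path, in particular if $\beta>\ls$, then for every $T>\sup F$ there is a $\beta$-solution with supremum $T$.
\end{enumerate}
\end{theorem}

Existence and convergence in (i) are due to Chu \cite[Theorem 1.5]{Chu} for Lipschitz data. We give a short proof because we need the explicit constant. The estimates in \cite{PPS} give the order $\sqrt\eps$ on compact spaces.

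Part (ii) gives uniqueness for constant data whenever $\beta<\ls$, and the heuristic above suggests uniqueness for all data in this range. That is false, and \eqref{e.alpha} is the best possible substitute.

\begin{theorem}\label{t.tree}
Let $0<\beta<\lambda<\infty$, $0<t<1$ and $t^{(\lambda+\beta)/(\lambda-\beta)}<s<t$. There exist a locally finite metric tree $X$ and $Y\subset X$ with $\ls\ge\lambda$, a Lipschitz $F:Y\to[0,1]$, a point $o\in X$, and two $\beta$-solutions $u,v$ with $u(o)=t$ and $v(o)=s$.
\end{theorem}

We do not know whether this can happen in a Euclidean domain; see Section~\ref{s.open}. The proofs have five steps. In brackets we indicate how they relate to earlier work.
\begin{enumerate}
\item \textsc{Game value existence}: A discrete subsolution $u$ can be replaced by one that lies between $u^{1+\kappa}$ and $u$ and whose slope decays at most exponentially in $\delta$. A failure of comparison for such a subsolution produces an escape path. [This is the main new step. Making the gradient non-vanishing is an idea of Jensen \cite{J}, developed in the backtracking strategy of \cite{PSSW} and the patching lemma of \cite{CGW}. Those arguments use that the slope does not decrease along an ascent, which is false for $\beta>0$.]
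\item \textsc{Convergence}: The functions $u_I^\eps$ almost decrease when $\eps$ is halved, and their limit is the smallest solution. [This is an analytic form of the favored games of \cite{PSSW,PPS}.]
\item \textsc{Uniqueness}: Step (1) transfers to the continuum. [We maximize over balls, as in \cite{AS,ASS}.]
\item \textsc{Non-uniqueness}: We place a reward at the far end of an escape path, and we construct the tree.
\item \textsc{Viscosity solutions}: We specialize to $\R^n$.
\end{enumerate}
\medskip

From now on $\beta>0$ and $\rho>1$; the other sign follows by exchanging the players. Write $x\sim y$ if $d(x,y)<\eps$. A {\bf chain} is a sequence with $x_k\sim x_{k+1}$ for all $k$. Let $N(x,y)$ be the least number of steps in a chain from $x$ to $y$, and let $N(x):=\min_{y\in Y}N(x,y)$. Then $d\le\eps N\le d+\eps$, and $N(x)\le\delta(x)/\eps+1$. Joining the points of a chain by short paths shows that
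\begin{equation}\label{e.chain}
\sum_k e^{-\lambda\delta(x_k)}=\infty\quad\text{for every infinite chain, if }\lambda<\ls .
\end{equation}
Put $S^+u(x):=\sup_{y\sim x}u(y)-u(x)$ and $S^-u(x):=u(x)-\inf_{y\sim x}u(y)$. We call $u$ {\bf $\rho$-subharmonic} at $x$ if
$$u(x)\le p\sup_{y\sim x}u(y)+q\inf_{y\sim x}u(y),\qquad\text{that is,}\qquad S^-u(x)\le\rho\,S^+u(x).$$
We call it {\bf $\rho$-superharmonic} if the reverse inequality holds, and {\bf $\rho$-harmonic} if both do. We drop $\rho$ when it is clear. The next lemma is essentially \cite[Lemmas 1.4 and 2.1]{PPS}.

\begin{lemma}\label{l.basic}
\emph{(i)} We have $\inf F\le u_I^\eps\le\sup F$, and $u_I^\eps$ is harmonic on $X\setminus Y$. So is $u_{II}^\eps$, if it is bounded.

\emph{(ii)} If $u$ is bounded, subharmonic on $X\setminus Y$, and $u\le F$ on $Y$, then $u\le u_{II}^\eps$.

\emph{(iii)} If $v$ is bounded, superharmonic outside a set $E\supseteq Y$, and $u_I^\eps\le v$ on $E$, then $u_I^\eps\le v$ on $X$.
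\end{lemma}

\begin{proof}
Player I stops the game almost surely by pulling towards a fixed point of $Y$, which gives the bounds. Harmonicity follows by conditioning on the first toss. For (iii) with $E=Y$, let player II minimize $v$ up to an error $\eta2^{-k}$ at step $k$. Then $v(x_k)+\eta2^{-k}$ is a bounded supermartingale, so either the game fails to stop almost surely or the expected payoff is at most $v(x_0)+\eta$. For general $E$, apply this case to $\min\{v,u_I^\eps\}$. Part (ii) is symmetric to the case $E=Y$.
\end{proof}

\section{Game value existence}\label{s.value}

For $x\sim y$ define
$$h_u(x,y):=\frac{\rho\,u(y)-u(x)}{\rho-1},\qquad H_u(x):=\sup_{y\sim x}h_u(x,y)=u(x)+\frac{\rho}{\rho-1}\,S^+u(x).$$
Up to a constant factor, $h_u$ is the biased slope of Peres and \v Suni\'c \cite{PS}. The continuum analogue $u+|\nabla u|/\beta$ of $H_u$ is central in \cite{Chu}. Rearranging the definition, $u$ is subharmonic at $x$ if and only if
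\begin{equation}\label{e.inout}
h_u(y,x)\le H_u(x)\qquad\text{for all }y\sim x .
\end{equation}

\begin{lemma}\label{l.steep}
Let $\kappa>0$, $\mu>1+2/\kappa$, $0<\theta<1/2$ and $1<\rho\le\bar\rho$. Suppose that $u:X\to[\theta,1-\theta]$ is subharmonic on $X\setminus Y$. Then there is a function $Z$, subharmonic on $X\setminus Y$, such that
$$u^{1+\kappa}\le Z\le u\ \text{ on }X,\qquad S^+Z\ge c\,(\rho-1)\,\rho^{-\mu N}\ \text{ on }X\setminus Y,$$
where $c>0$ depends only on $\kappa,\mu,\theta,\bar\rho$.
\end{lemma}

\begin{proof}
Call $A:X\to(0,1]$ admissible if $A=1$ on $Y$ and the function $Z:=uA^\kappa$ satisfies
\begin{equation}\label{e.adm}
H_u(x)\le A(x)\quad\text{and}\quad H_Z(x)\le A(x)^{1+\kappa}\qquad\text{whenever }A(x)<1 .
\end{equation}
The constant $1$ is admissible, and every admissible function is at least $u$. The second condition in \eqref{e.adm} says that $\rho Z(y)\le Z(x)+(\rho-1)A(x)^{1+\kappa}$ for all $y\sim x$. The infimum of all admissible functions is therefore admissible: to check \eqref{e.adm} at $x$, use admissible functions whose values at $x$ tend to the infimum. Let $A$ be this infimum and $Z=uA^\kappa$. Then $u^{1+\kappa}\le Z\le u$.

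We first claim that
\begin{equation}\label{e.HZ}
H_Z(x)\ge A(x)^\kappa\max\{A(x),H_u(x)\}\qquad\text{for }x\notin Y .
\end{equation}
Suppose that $H_u(x)<A(x)$. If also $H_Z(x)<A(x)^{1+\kappa}$, then we can lower $A$ slightly at the single point $x$. The conditions at $x$ survive because they were strict, and those at other points only improve. This contradicts minimality. Now suppose that $H_u(x)\ge A(x)$, and take $y\sim x$ with $h_u(x,y)\ge H_u(x)-\eta$. If $A(y)<1$, then \eqref{e.adm} and \eqref{e.inout} give $A(y)\ge H_u(y)\ge h_u(x,y)$. So $A(y)\ge A(x)-\eta$ in any case, and
$$H_Z(x)\ge\frac{\rho\,u(y)(A(x)-\eta)^\kappa-u(x)A(x)^\kappa}{\rho-1}.$$
Letting $\eta\to0$ gives $H_Z(x)\ge A(x)^\kappa H_u(x)$, and \eqref{e.HZ} is proved.

Next we check \eqref{e.inout} for $Z$. Let $x\notin Y$ and $y\sim x$. If $A(y)<A(x)$, then $A(y)<1$, so
$$h_Z(y,x)\le H_Z(y)\le A(y)^{1+\kappa}\le H_Z(x).$$
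If $A(y)\ge A(x)$, then
$$h_Z(y,x)\le A(x)^\kappa h_u(y,x)\le A(x)^\kappa H_u(x)\le H_Z(x).$$
Thus $Z$ is subharmonic on $X\setminus Y$.

It remains to bound the slope. Put $\psi:=\log(A/u)\ge0$, so that $\kappa\psi=\log Z-(1+\kappa)\log u$. Let $A(x)<1$, $y\sim x$, and $t:=(\rho-1)(e^{\psi(x)}-1)$. The inequalities $h_Z(x,y)\le A(x)^{1+\kappa}$ and $h_u(y,x)\le H_u(x)\le A(x)$ give
$$Z(y)\le(1+t)Z(x),\qquad u(y)\ge(1-t)u(x).$$
If $t<1$, it follows that
$$\psi(y)-\psi(x)\le\Big(1+\frac2\kappa\Big)\frac{t}{1-t}.$$
Choose $\eta_0=\eta_0(\kappa,\mu,\theta,\bar\rho)>0$ so small that $\psi(x)\le\eta_0$ implies $t<1$ and makes the right side at most $\mu(\rho-1)\psi(x)$. Require also $\eta_0<-\log(1-\theta)$, so that $\psi>\eta_0$ wherever $A=1$, in particular on $Y$. Then
$$\psi(x)\le\eta_0,\ y\sim x\quad\Longrightarrow\quad\psi(y)\le\big(1+\mu(\rho-1)\big)\psi(x)\le\rho^\mu\psi(x).$$
Induction on $N(x)$ now gives $\psi\ge\eta_0\rho^{-\mu N}$. Finally, by \eqref{e.HZ}, on $X\setminus Y$ we have
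$$S^+Z=\frac{\rho-1}{\rho}(H_Z-Z)\ge\frac{\rho-1}{\rho}\,Z\,(e^\psi-1)\ge\frac{\rho-1}{\bar\rho}\,\theta^{1+\kappa}\eta_0\,\rho^{-\mu N}.\qedhere$$
\end{proof}

\begin{lemma}\label{l.chain}
Let $Z$ and $v$ be bounded, with $Z$ subharmonic and $v$ superharmonic on $X\setminus Y$, and $Z\le v$ on $Y$. Suppose that for some $r>1$ we have $\sum_k(S^+Z(x_k))^r=\infty$ for every infinite chain in $X\setminus Y$. Then $Z\le v$ on $X$.
\end{lemma}

\begin{proof}
Let $b:=\osc Z$. Set $f:=S^+Z$ on $X\setminus Y$ and $f:=b$ on $Y$. For $y\sim x$ we have
$$f(y)\ge Z(x)-Z(y)\qquad\text{and}\qquad f(y)\ge\big(Z(y)-Z(x)\big)/\rho,$$
the second inequality by subharmonicity at $y$ if $y\notin Y$. Take $\sigma>0$ so small that $s\mapsto s-\sigma s_+^r$ is increasing on $(-\infty,\rho b]$, and let $W:=Z+\sigma f^r$. Fix $x\notin Y$. Choosing $y$ to almost maximize $Z$ shows that
$$\sup_{y\sim x}W(y)\ge Z(x)+f(x)+\sigma\rho^{-r}f(x)^r .$$
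For any $y\sim x$, the number $s=Z(x)-Z(y)$ is at most $\rho f(x)$, so
$$W(y)\ge Z(x)-s+\sigma s_+^r\ge Z(x)-\rho f(x)+\sigma\rho^rf(x)^r .$$
Since $p=q\rho$, these two bounds give
$$p\sup_{y\sim x}W(y)+q\inf_{y\sim x}W(y)\ge W(x)+c_r\sigma f(x)^r,\qquad c_r:=p\rho^{-r}+q\rho^r-1 .$$
The function $c_r$ is strictly convex in $r$ and vanishes at $r=0,1$, so $c_r>0$. Subtracting the superharmonicity inequality for $v$, we find that $\Psi:=W-v$ satisfies
$$\sup_{y\sim x}\Psi(y)\ge\Psi(x)+c_r\sigma f(x)^r\qquad\text{for }x\notin Y .$$

Suppose that $\Psi(x_0)>\sigma b^r$. Choose successively $x_{k+1}\sim x_k$ with $\Psi(x_{k+1})\ge\Psi(x_k)+\frac12c_r\sigma f(x_k)^r$. This chain never meets $Y$, where $\Psi\le\sigma b^r$. As $\Psi$ is bounded, $\sum_kf(x_k)^r<\infty$, contrary to the hypothesis. Hence $Z-v\le\sigma b^r$, and we let $\sigma\to0$.
\end{proof}

\begin{theorem}\label{t.discrete}
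Let $\rho=e^{\beta\eps}$ with $0<\beta<\ls$, and let $\alpha$ be as in \eqref{e.alpha}. Suppose that $u:X\to[0,1]$ is subharmonic on $X\setminus Y$, that $v$ is bounded and superharmonic on $X\setminus Y$, and that $u\le v$ on $Y$. Then $u^{1/\alpha}\le v$ on $X$.
\end{theorem}

\begin{proof}
We apply the map $t\mapsto\theta+(1-2\theta)t$ to both functions, and let $\theta\to0$ at the end. So we may assume that $\theta\le u\le1-\theta$. Take $\kappa>1/\alpha-1$, which means that $1+2/\kappa<\ls/\beta$. Choose $\mu>1+2/\kappa$ and $r>1$ with $\lambda:=r\mu\beta<\ls$. The function $Z$ of Lemma~\ref{l.steep} satisfies $(S^+Z)^r\ge c'e^{-\lambda\delta}$ on $X\setminus Y$ for some $c'>0$. By \eqref{e.chain} and Lemma~\ref{l.chain}, $u^{1+\kappa}\le Z\le v$. Now let $\kappa\downarrow1/\alpha-1$.
\end{proof}

When $\ls=\infty$, an affine normalization turns this into the usual comparison principle for bounded functions, for every $\rho>1$.

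\begin{corollary}\label{c.value}
If $\ls=\infty$, then the game has a value for all $\eps>0$ and $\rho>1$.
\end{corollary}

\begin{proof}
Let player II reduce $N$ by one whenever he wins a toss, and let $\tau$ be the duration of the game. Whatever player I does, $M_k:=\rho^{-2N(x_k)}$ satisfies $\E[M_{k+1}\mid\mathcal F_k]\ge(1+c_2)M_k$ for $k<\tau$, with $c_2>0$ as above. Since $0\le M_k\le1$, we get $\E\sum_{k<\tau}M_k\le1/c_2$. By \eqref{e.chain} the sum is infinite when $\tau=\infty$, so $\tau<\infty$ almost surely. Thus $u_{II}^\eps$ is bounded, hence harmonic on $X\setminus Y$. Theorem~\ref{t.discrete} gives $u_{II}^\eps\le u_I^\eps$, and the reverse inequality always holds.
\end{proof}

\section{Convergence}\label{s.conv}

In this section $\rho=e^{\beta\eps}$, and nothing is assumed about $\ls$. In the first two lemmas $F$ is $L$-Lipschitz and $K:=L+\beta\osc F$.

\begin{lemma}\label{l.lip}
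If $x\sim x'$, then $|u_I^\eps(x)-u_I^\eps(x')|\le K\eps$.
\end{lemma}

\begin{proof}
Fix $y\in Y$. The function $F(y)+(K/\beta)(1-\rho^{-N(\cdot,y)})$ is superharmonic away from $y$, because $p\rho^{-1}+q\rho=1$. It dominates $F$ on $Y$, because
$$\min\{Ld,\osc F\}\le\frac K\beta\cdot\frac{\beta d}{1+\beta d}\le\frac K\beta\,(1-e^{-\beta d})\qquad\text{for }d\ge0 .$$
By Lemma~\ref{l.basic}, it dominates $u_I^\eps$. Hence $u_I^\eps(x)-u_I^\eps(x')\le K\eps$ if $x\sim x'\in Y$.

Let $s$ be the supremum of $u_I^\eps(x)-u_I^\eps(x')$ over all $x\sim x'$. If $x'\notin Y$, this difference is at most $S^+u_I^\eps(x')=S^-u_I^\eps(x')/\rho\le s/\rho$. So $s\le\max\{K\eps,s/\rho\}$, and $s\le K\eps$.
\end{proof}

\begin{lemma}\label{l.halve}
We have $u_I^\eps\le u_I^{2\eps}+10K\eps$.
\end{lemma}

\begin{proof}
Let $v:=u_I^{2\eps}$; the symbols $N,\rho,p,q$ refer to the step $\eps$. Let $a_z$ and $b_z$ be the infimum and supremum of $v$ on $B_{2\eps}(z)=\{N(\cdot,z)\le2\}$. For integers $0\le j\le4$ put
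$$c_z(j):=a_z+(b_z-a_z)\frac{1-\rho^{-j}}{1-\rho^{-4}}.$$
Since the $2\eps$-game has odds $\rho^2$, we have $c_z(2)=v(z)$ for $z\notin Y$. Define
$$w(x):=\inf\{c_z(j):z\in X,\ N(x,z)\le j\le4\}.$$
Then $w(x)\le c_x(0)\le v(x)$, and $w(x)\ge\inf_{B_{6\eps}(x)}v\ge v(x)-6K\eps$ by Lemma~\ref{l.lip}.

Let $\delta(x)\ge2\eps$. The indices $j=0$ and $j=4$ are not needed in the definition of $w(x)$. Indeed, $c_x(0)=\inf\{c_z(2):N(x,z)\le2\}$. And if $N(x,z)\le4$, then some $z'$ is within two steps of both $x$ and $z$, so that $c_z(4)\ge v(z')=c_{z'}(2)$. For $1\le j\le3$ and $N(x,z)\le j$, every neighbor of $x$ is within $j+1$ steps of $z$, and some neighbor is within $j-1$ steps. Therefore
$$p\sup_{y\sim x}w(y)+q\inf_{y\sim x}w(y)\le p\,c_z(j+1)+q\,c_z(j-1)=c_z(j),$$
and $w$ is superharmonic at $x$.

If $\delta(x)<2\eps$, comparing with a nearby value of $F$ gives $u_I^\eps(x)\le v(x)+4K\eps\le w(x)+10K\eps$. Lemma~\ref{l.basic}(iii) extends the inequality $u_I^\eps\le w+10K\eps$ to $X$.
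\end{proof}

The next two lemmas pass between the discrete and continuous notions. The first is the homogeneous case of the perturbation theorem of \cite{ASS}. Write $\mathrm M_\eps u(x):=\sup_{B_\eps(x)}u$ and $\mathrm m_\eps u(x):=\inf_{B_\eps(x)}u$.

\begin{lemma}\label{l.ball}
Let $u$ and $v$ be bounded and continuous. If $u$ satisfies CECA and $v$ satisfies CECB, then for all $\eps>0$,
\begin{align}
\mathrm M_\eps u&\le q\,u+p\,\mathrm M_{2\eps}u\qquad\text{on }\{\delta>2\eps\},\label{e.ballA}\\
\mathrm m_\eps v&\ge p\,v+q\,\mathrm m_{2\eps}v\qquad\text{on }\{\delta>2\eps\}.\label{e.ballB}
\end{align}
These inequalities imply, respectively, that $\mathrm M_\eps u$ is subharmonic and that $\mathrm m_\eps v$ is superharmonic on $\{\delta>2\eps\}$.
\end{lemma}

\begin{proof}
On $B_{2\eps}(x)$, compare $u$ with the positive cone that equals $u(x)$ at $x$ and $\mathrm M_{2\eps}u(x)$ at radius $2\eps$. Since $(1-\rho^{-1})/(1-\rho^{-2})=p$, this gives \eqref{e.ballA}. For the last claim, note that $\mathrm M_\eps\mathrm M_\eps u=\mathrm M_{2\eps}u$ and $\mathrm m_\eps\mathrm M_\eps u\ge u$. The argument for $v$ is the same, with $(\rho-1)/(\rho^2-1)=q$.
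\end{proof}

\begin{lemma}\label{l.limit}
Let $\eps_n\to0$, and let $u_n$ be bounded and superharmonic on $X\setminus Y$ for the step $\eps_n$. Suppose that $u_n\to u$ pointwise, that $u$ is uniformly continuous, and that $\sup(u-u_n)\le o(1)$. Then $u$ satisfies CECB. Symmetrically, subharmonicity and $\sup(u_n-u)\le o(1)$ give CECA.
\end{lemma}

\begin{proof}
Let $W=V\setminus\{z\}$, and let $\varphi\le u$ on $\p W$, with $V$ and the negative cone $\varphi$ as in the definition. Obtain $\varphi_n$ from $\varphi$ by replacing $d(\cdot,z)$ with $\eps_nN(\cdot,z)$. Let $W'$ be the set of points outside $W$ that have a neighbor in $W$. These lie within $\eps_n$ of $\p W$, so $\sup_{W'}(\varphi_n-u_n)\le o(1)$.

Put $D:=\sup_{W\cup W'}(\varphi_n-u_n)$ and $e:=D-\varphi_n+u_n$. If $x\in W$ and $x'$ is a neighbor one step closer to $z$, then
$$\varphi_n(x)\le p\,\varphi_n(x')+q\inf_{y\sim x}\varphi_n(y),\qquad u_n(x)\ge p\,u_n(x')+q\inf_{y\sim x}\varphi_n(y)-qD .$$
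Hence $e(x)\ge p\,e(x')$. Repeating this, we reach $W'$ in at most $m:=\sup_WN(\cdot,z)<\infty$ steps, so $\inf_We\ge p^m\inf_{W'}e$. Since $\inf_{W\cup W'}e=0$, it follows that $\inf_{W'}e=0$, that is, $D\le o(1)$. Letting $n\to\infty$ gives $\varphi\le u$ on $W$. The proof of CECA is the same, with $p$ and $q$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fixed}(i)]
First let $F$ be Lipschitz. Fix $\eps_0>0$ and put $\eps_n=2^{-n}\eps_0$. By Lemma~\ref{l.halve}, the sequence $u_I^{\eps_n}+10K\eps_n$ decreases to a bounded extension $\um$ of $F$. This function is $K$-Lipschitz by Lemma~\ref{l.lip}, and it satisfies CECB by Lemma~\ref{l.limit}.

Let $v$ be any bounded function with a modulus of continuity $\omega$ that satisfies \eqref{e.ballB} and is at least $F$ on $Y$. On $\{\delta\le2\eps\}$, Lemma~\ref{l.lip} gives $u_I^\eps\le\mathrm m_\eps v+3K\eps+\omega(4\eps)$. By Lemmas~\ref{l.ball} and~\ref{l.basic}(iii),
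\begin{equation}\label{e.minimal}
u_I^\eps\le v+3K\eps+\omega(4\eps)\qquad\text{on }X .
\end{equation}
Thus $\um\le v$. In particular, $\um$ is the smallest such $v$, so it does not depend on $\eps_0$. Taking $v=\um$ in \eqref{e.minimal}, we obtain
$$\um-10K\eps\le u_I^\eps\le\um+7K\eps\qquad\text{for all }\eps>0.$$
Lemma~\ref{l.limit} now gives CECA as well.

A general $F$ is the uniform limit of the bounded Lipschitz functions $F_k(y):=\inf_{y'\in Y}\big(F(y')+k\,d(y,y')\big)$. Replacing $F$ by $F_k$ changes $u_I^\eps$ by at most $\|F-F_k\|_\infty$. So uniform convergence, both comparison properties, and minimality among the functions $v$ above all pass to $F$.

For optimality take $X=[0,1]$, $Y=\{0,1\}$, $F(0)=0$ and $F(1)=1$, so that $\um(x)=(1-e^{-\beta x})/(1-e^{-\beta})$. For small $x>0$ we have $u_I^\eps(x)\ge p\,u_I^\eps(\eps)$. Letting $x\to0$ gives $\|u_I^\eps-\um\|_\infty\ge\um(\eps)/3$.
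\end{proof}

\section{Uniqueness}\label{s.unique}

Enlarging $Y$ decreases $\delta$, and so can only increase $\ls$ and $\alpha$. Hence Theorem~\ref{t.discrete} remains valid, with the same $\alpha$, for any larger closed terminal set.

\begin{proposition}\label{p.comp}
Let $0<\beta<\ls$. Let $u$ and $v$ be bounded and uniformly continuous, satisfying \eqref{e.ballA} and \eqref{e.ballB} respectively for all $\eps>0$. Then $\sup_Xu=\sup_Yu$. If moreover $0\le u\le1$ on $X$ and $u\le v$ on $Y$, then $u^{1/\alpha}\le v$ on $X$.
\end{proposition}

\begin{proof}
We start with the second claim. By uniform continuity, $\mathrm M_\eps u\le\mathrm m_\eps v+\eta_\eps$ on $\{\delta\le2\eps\}$, where $\eta_\eps\to0$. Lemma~\ref{l.ball} and Theorem~\ref{t.discrete}, with this set as the terminal set, give
$$u^{1/\alpha}\le(\mathrm M_\eps u)^{1/\alpha}\le\mathrm m_\eps v+\eta_\eps\le v+\eta_\eps\qquad\text{on }X.$$
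Let $\eps\to0$. For the first claim, suppose that $c:=\sup_Yu<\sup_Xu$. The function $(u-c)_+/(\sup_Xu-c)$ also satisfies \eqref{e.ballA}, and comparing it with $v\equiv0$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fixed}(ii)]
Minimality gives $u\ge\um\ge0$. Proposition~\ref{p.comp} gives first $u\le1$, and then $u^{1/\alpha}\le\um$.
\end{proof}

The constant in Lemma~\ref{l.steep} does not depend on $\eps$. This lets us vary the odds.

\begin{proposition}\label{p.odds}
If $\delta$ is bounded, then for any odds satisfying \eqref{e.odds}, the values converge uniformly to $\um$.
\end{proposition}

\begin{proof}
Normalize so that $1/4\le F\le3/4$. Let $\rho'\le\rho$ be the two numbers $\rho(\eps)$ and $e^{\beta\eps}$, and let $u'$ and $u$ be the corresponding values, which exist by Corollary~\ref{c.value}. It suffices to show that $\|u-u'\|_\infty\to0$. Since $u$ is $\rho'$-superharmonic, $u'\le u$.

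Fix $\kappa>0$, and apply Lemma~\ref{l.steep} to $u$ with $\mu=2+2/\kappa$. As $\delta$ is bounded, $f:=S^+Z\ge c''(\rho-1)$ on $X\setminus Y$, with $c''>0$ independent of small $\eps$. Let $\chi(t):=t+\kappa t^2$. By convexity,
$$S^+\chi(Z)=f\,\big(\chi'(Z)+\kappa f\big),\qquad S^-\chi(Z)\le\rho f\,\chi'(Z).$$
So $\chi(Z)$ is $\rho'$-subharmonic provided that $(\rho-\rho')(1+2\kappa)\le\kappa c''(\rho-1)$. This holds for small $\eps$, because $\rho-\rho'=o(\eps)$. On $Y$ we have $\chi(Z)\le F+\kappa$, so the comparison principle gives $u^{1+\kappa}\le Z\le u'+\kappa$. Since $\kappa$ was arbitrary, the claim follows.
\end{proof}

\section{Non-uniqueness}\label{s.nonunique}

We need an interior estimate. Let $v$ be bounded and continuous and satisfy CECB. Comparing it on $B_r(x)$ with the negative cone that equals $v(x)$ at $x$ and $\inf v$ at radius $r$ gives
\begin{equation}\label{e.grad}
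v(x)-v(x')\le\frac{e^{\beta d(x,x')}-1}{e^{\beta r}-1}\,\osc v\qquad\text{for }d(x,x')<r<\delta(x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.fixed}(iii)]
Let $\gamma$ be a $\beta$-escape path, and put $c(s):=\int_s^\infty e^{-\beta\delta(\gamma(t))}dt$. Since $\delta\circ\gamma$ is $1$-Lipschitz, it tends to infinity, and we may assume that it is always at least $1$. Let $u_s$ be the smallest solution for the terminal set $Y\cup\{\gamma(s)\}$, with payoff $F$ on $Y$ and $T$ at $\gamma(s)$. The corresponding functions $u_I^\eps$ attain their maximum at $\gamma(s)$, so they are superharmonic on all of $X\setminus Y$. By Lemma~\ref{l.limit}, $u_s$ satisfies CECB with respect to $Y$ alone.

By \eqref{e.grad}, the function $t\mapsto u_s(\gamma(t))$ is locally Lipschitz, and its derivative is bounded in absolute value by $Ce^{-\beta\delta(\gamma(t))}$, where $C:=\beta(T-\inf F)/(1-e^{-\beta})$. Hence
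\begin{equation}\label{e.top}
u_s(\gamma(t))\ge T-C\,c(\min\{s,t\}).
\end{equation}
The minimality of $u_t$ now gives $u_t\le u_s+C\,c(\min\{s,t\})$, and the same holds with $s$ and $t$ exchanged. So $u_s$ converges uniformly as $s\to\infty$. The limit $u$ is a $\beta$-solution, because every bounded set is at positive distance from $\gamma(s)$ for large $s$. Finally, $u\le T$, and $u(\gamma(t))\to T$ by \eqref{e.top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.general}]
Assume (d). Theorem~\ref{t.fixed}(i) and (ii) give (a), hence (b), and Corollary~\ref{c.value} gives (c). The convergence statements follow from Theorem~\ref{t.fixed}(i) and Proposition~\ref{p.odds}.

If $\ls<\infty$, take $\beta>\ls$ and $F\equiv0$. There is a $\beta$-solution $u$ with $\sup u=1$, so (a) and (b) fail. For small $\eps$ we have $\mathrm M_\eps u\le1/2$ on $\{\delta\le2\eps\}$. Then $(\mathrm M_\eps u-1/2)_+$ is subharmonic on $X\setminus Y$, vanishes on $Y$, and is somewhere positive. By Lemma~\ref{l.basic}, $u_{II}^\eps$ is somewhere positive while $u_I^\eps\equiv0$. So (c) fails.
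\end{proof}

The idea of the tree is to make the short routes to $Y$ useless to both players. Along such a route $u$ falls and $v$ rises until they meet, and the route is crossed by ever steeper lines along which the opponent can pull.

\begin{proof}[Proof of Theorem~\ref{t.tree}]
After rescaling the metric we may assume that $\beta=1$. Choose $0<\kappa<2/(\lambda-1)$ with $s>t^{1+\kappa}$. Put $g_n:=\eta/(n\log^2(n+1))$, with $\eta>0$ so small that all $g_n<1$ and
\begin{equation}\label{e.prod}
\prod_{n\ge1}(1-g_n)^\kappa>t^{1+\kappa}/s .
\end{equation}
Choose $h>0$ so small that $e^{\lambda h}(1-s)<1$ and
\begin{equation}\label{e.h}
\int_{-h}^{h}\frac{ge^r}{1-ge^r}\,dr\ \ge\ \kappa\int_h^{\lambda h}\frac{ge^r}{1-ge^r}\,dr\qquad\text{for all }0<g\le1-s .
\end{equation}
This is possible because the ratio of the two integrals tends to $2/(\lambda-1)$ as $h\to0$, uniformly in $g$.

\emph{Construction.} Each non-terminal vertex has a generation $n\ge1$ and a parameter $g\in[g_n,1)$. Its labels $a,b$ are defined by writing the values there as $u=a(1-g)$ and $v=b(1-g)$. The root $o$ has $n=1$, $g=g_1$, $u=t$ and $v=s$. Three new edges leave each non-terminal vertex. We parametrize them by the distance $r$ from that vertex.
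\begin{itemize}
\item A \emph{falling edge} of length $\log(1/g)$, on which $u=a(1-ge^r)$ and $v=b(1-ge^r)$. It ends at a point of $Y$, where $F=u=v=0$.
\item A \emph{rising edge} of length $1+\log(g/g_{n+1})$, on which $u=a(1-ge^{-r})$ and $v=b(1-ge^{-r})$. It ends at a vertex of generation $n+1$ with parameter $g_{n+1}$.
\item A \emph{cross edge} of length $h$, on which $u=a(1-ge^r)$ and $v=b(1-ge^{-r})$. If $u=v$ for some $r\le h$, we cut the edge there and put its endpoint in $Y$, with $F=u=v$. Otherwise it ends at a vertex of generation $n$ with parameter $e^{\lambda h}g$.
\end{itemize}

\emph{Boundedness.} We claim that at each non-terminal vertex of generation $n$,
\begin{equation}\label{e.inv}
u>v\ge s,\qquad\frac{b}{a^{1+\kappa}}\ge\frac{s}{t^{1+\kappa}}\prod_{j\le n}(1-g_j)^\kappa .
\end{equation}
By \eqref{e.prod}, this implies $a^{1+\kappa}<b<a$. Hence $a<1$, and $1-g=v/b>s$, so the construction can continue and \eqref{e.h} applies.

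The claim holds at the root. Its first part is clearly passed on along rising and uncut cross edges. Let $a',b'$ be the labels at the far end of such an edge. For a rising edge,
$$\frac{a'}a=\frac{b'}b=\frac{1-g_{n+1}/e}{1-g_{n+1}}\in\Big[1,\frac1{1-g_{n+1}}\Big].$$
For a cross edge,
$$\frac{b'/a'}{b/a}=\frac{1-ge^{-h}}{1-ge^h},\qquad\frac{a'}a=\frac{1-ge^h}{1-ge^{\lambda h}} .$$
The logarithms of the last two ratios are the two integrals in \eqref{e.h}, so $b/a^{1+\kappa}$ does not decrease along a cross edge. This proves \eqref{e.inv}, and it also shows that $a'\ge a$ and $b'\ge b$ in both cases. Consequently $0\le v\le u<1$ on $X$, and $u$, $v$ and $F$ are $1$-Lipschitz.

\emph{The escape exponent.} Call the root and the upper ends of rising edges \emph{entrances}. Starting at an entrance of generation $n$, each cross edge multiplies $g<1$ by $e^{\lambda h}$. So consecutive cross edges reach $Y$ within distance $\lambda^{-1}\log(1/g_n)+h$. In particular, every generation is finite. Since rising edges have length at least $1$, closed bounded subsets of $X$ are compact.

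A $\mu$-escape path is unbounded, so it visits an entrance of every large generation, and the first such visits are at least one time unit apart. Its integral is therefore at least a positive multiple of a tail of $\sum_ng_n^{\mu/\lambda}$. This series diverges for $\mu<\lambda$. Hence $\ls\ge\lambda$.

\emph{Comparison with cones.} Let $w$ be $u$ or $v$. Each $x\notin Y$ has the following property for some $G>0$. All one-sided derivatives of $w$ at $x$ are at most $G$ in absolute value, and there are two directions in which, for small $r$,
$$w=w(x)+G(1-e^{-r})\qquad\text{and}\qquad w=w(x)-G(e^r-1).$$
This is clear inside an edge. At a vertex take $G=ag$ for $u$ and $G=bg$ for $v$, and use the rising and falling edges. The new cross edge has slope $G$ there. The edge from the parent has smaller slope: the labels have not decreased, while $g_{n+1}/e<g_{n+1}$ for a rising edge, and $ge^{\pm h}<ge^{\lambda h}$ for a cross edge.

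Suppose that CECA fails for $w$ on $W=V\setminus\{z\}$. Add a small positive multiple of $1-e^{-2d(\cdot,z)}$ to the cone. We obtain a function $C(d(\cdot,z))$ with $C'>0$ and $C''+C'<0$, such that $w-C(d(\cdot,z))$ attains its maximum over the compact set $\overline W$ at some $x\in W$. Let $R=d(x,z)$. Moving towards $z$ shows that $G\ge C'(R)$. Moving in the ascending direction gives
$$G(1-e^{-r})\le C(R+r)-C(R)<C'(R)(1-e^{-r}),$$
a contradiction.

If CECB fails, subtract a small positive multiple of $d(\cdot,z)$ from the negative cone, and let $x\in W$ minimize $w-C(d(\cdot,z))$. Again $G\ge|C'(R)|$. The descending direction now gives
$$G(e^r-1)\le C(R)-C(R+r)<|C'(R)|(e^r-1),$$
a contradiction. So $u$ and $v$ are both solutions.
\end{proof}

\section{Viscosity solutions}\label{s.visc}

Let $U\subsetneq\R^n$ be a domain, with $X$ and $Y$ as in the Introduction. Then $\delta$ is the Euclidean distance to $\p U$, and the balls in \eqref{e.ballA}, \eqref{e.ballB} and \eqref{e.grad} are Euclidean balls. Since $d(x,y)\ge|x-y|$, Euclidean uniform continuity implies uniform continuity on $X$.

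As in \cite{PPS}, a continuous function $u$ is a viscosity solution of \eqref{e.pde} if $\Delta_\infty\phi+\beta|\nabla\phi|\ge0$ wherever a $C^2$ function $\phi$ touches $u$ from above with $\nabla\phi\neq0$, and the reverse inequality holds for touching from below. We use the fact \cite[Theorem 1.2]{PPS} that viscosity solutions satisfy comparison with Euclidean exponential cones on open sets compactly contained in $U$.

\begin{lemma}\label{l.visc}
Let $F$ be bounded and uniformly continuous on $\p U$.

\emph{(i)} Every $\beta$-solution extends to a viscosity solution in $C(\overline U)$ with boundary values $F$.

\emph{(ii)} Every bounded viscosity solution $u\in C(\overline U)$ with boundary values $F$ is uniformly continuous and satisfies \eqref{e.ballA} and \eqref{e.ballB}.
\end{lemma}

\begin{proof}
(i) For $x\in U$ let $y_x$ be a nearest point of $\p U$. Then $d(x,y_x)=\delta(x)$, so $u(x)-F(y_x)\to0$ as $\delta(x)\to0$. Thus $u$ extends continuously by $F$.

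Let $\phi$ touch $u$ from above at $x\in U$, and let $\nu=\nabla\phi(x)/|\nabla\phi(x)|$. By \eqref{e.ballA} at the point $z=x-\eps\nu$, for small $\eps$ we have $\phi(x)\le q\,\phi(z)+p\,\mathrm M_{2\eps}\phi(z)$. The maximum of $\phi$ over $\overline{B_{2\eps}(z)}$ is attained at $x+\eps\nu+o(\eps)$, and it equals $\phi(x+\eps\nu)+o(\eps^2)$. Hence
$$0\le(p-q)\,\eps\,|\nabla\phi(x)|+\tfrac12\eps^2\Delta_\infty\phi(x)+o(\eps^2).$$
Since $p-q=\tanh(\beta\eps/2)$, this is the required inequality. For touching from below, use \eqref{e.ballB} at $x+\eps\nu$.

(ii) Comparison on balls gives \eqref{e.ballA}, \eqref{e.ballB} and \eqref{e.grad}. By continuity and compactness, comparison also holds on $U\cap B_r(y)$ for $y\in\p U$, where these balls are Euclidean. Cones centered at $y$ give, on this set,
\begin{equation}\label{e.bdry}
|u(x)-F(y)|\le\sup_{y'\in\p U,\ |y'-y|\le r}|F(y')-F(y)|+\frac{1-e^{-\beta|x-y|}}{1-e^{-\beta r}}\,\osc u .
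\end{equation}
Together with \eqref{e.grad}, this proves uniform continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
If $\ls<\infty$, then (a) fails by Theorem~\ref{t.fixed}(iii) and Lemma~\ref{l.visc}(i). Let $\ls=\infty$. Existence follows from Theorem~\ref{t.fixed}(i) and Lemma~\ref{l.visc}(i). Uniqueness follows from Lemma~\ref{l.visc}(ii) and Proposition~\ref{p.comp}.

For odds satisfying \eqref{e.odds}, write $\rho(\eps)=e^{\beta_\eps\eps}$, where $\beta_\eps\to\beta$. The game has a value $u^\eps$ by Corollary~\ref{c.value}. Let $w_\eps$ be the $\beta_\eps$-solution. The estimate in Theorem~\ref{t.fixed}(i) is uniform for bounded biases, so approximating $F$ by Lipschitz functions gives $\|u^\eps-w_\eps\|_\infty\to0$. By \eqref{e.grad} and \eqref{e.bdry}, the functions $w_\eps$ are uniformly equicontinuous on $\overline U$. Any locally uniform subsequential limit extends $F$ and satisfies \eqref{e.ballA} and \eqref{e.ballB} for the bias $\beta$. By Proposition~\ref{p.comp} it equals $u$.
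\end{proof}

The same lemma shows that Theorem~\ref{t.fixed}(ii) applies to bounded viscosity solutions.

\section{Concluding remarks and open problems}\label{s.open}

\noindent{\bf Sectors.} It is asked in \cite[Section 7]{PPS} whether the solution in a planar sector, with values $0$ and $1$ on the two bounding rays, is unique. For $\beta>0$ and any angle in $(0,2\pi)$ it is not. Fix $T>1$, and make the data continuous by changing them within distance $1/k$ of the vertex, keeping their values in $[0,1]$. Apply the construction of Section~\ref{s.nonunique} along the bisector. By \eqref{e.grad} and \eqref{e.bdry}, a subsequence converges as $k\to\infty$ to a bounded solution with the prescribed values on the open rays. By \eqref{e.top}, this solution tends to $T$ along the bisector.
\medskip

\noindent{\bf Comparison on unbounded sets.} Another question in \cite[Section 7]{PPS} is when the smallest solution is singled out by requiring comparison with cones on unbounded sets as well. It is asserted in \cite[Theorem 1.2]{Chu} that this is so in every length space. The following proposition shows that both solutions in Theorem~\ref{t.tree} have the stronger property, so the assertion needs an additional hypothesis.

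\begin{proposition}
If $0<\beta<\ls$, then every $\beta$-solution $u$ satisfies both comparisons on all open sets $V\subset X\setminus Y$.
\end{proposition}

\begin{proof}
Let $W=V\setminus\{z\}$, and let $\varphi=B+A(1-e^{-\beta d(\cdot,z)})$ be at least $u$ on $\p W$. If $W$ is bounded, then by uniform continuity the set $W\cap\{u>\varphi+\eta\}$ is at positive distance from $Y$ for each $\eta>0$. By CECA it is empty.

In general, consider the function that equals $\max\{u,A+B\}$ on $W$ and $A+B$ elsewhere. Proposition~\ref{p.comp}, with terminal set $X\setminus W$, shows that $u\le A+B$ on $W$. So $u\le\varphi+Ae^{-\beta R}$ on the boundary of $W\cap B_R(z)$, and hence inside this set. Let $R\to\infty$.

For a negative cone the bounded case is the same. In the unbounded case, subtract $\eta(e^{\beta d(\cdot,z)}-1)$ from the cone, compare on $W\cap B_R(z)$ for large $R$, and let $\eta\to0$.
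\end{proof}

\noindent{\bf A fixed bias in $\R^n$.} For $0<\beta<\ls<\infty$, Theorems~\ref{t.fixed} and~\ref{t.tree} give the exact worst case among length spaces. The tree relies on branching that we do not know how to imitate inside a Euclidean ball. Is the bounded solution in a domain of $\R^n$ unique for all data whenever $0<\beta<\ls$? We have proved this only for constant data and for $\ls=\infty$.
\medskip

\noindent{\bf The critical bias.} At $\beta=\ls$, uniqueness fails if the infimum defining $\ls$ is attained. Our results do not cover the case where it is not attained. What is the exact condition there for uniqueness with $F\equiv0$?

\end{document}
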